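\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,hanging}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{A Limit Theorem for Johansen's Trace Test in Large Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The paper finds the distribution of Johansen's trace statistic for no cointegration among $N$ random walks when $N$ is proportional to the sample length. Earlier work gives the first-order limit of the statistic, which is not enough to set critical values. We prove that the statistic is asymptotically normal, and give its centering and variance in closed form for any fixed number of fitted lags and four standard choices of deterministic terms. The errors are serially independent, but may be non-Gaussian and cross-sectionally dependent. The limit depends on neither their covariance matrix nor their higher moments, so it yields a test of correct asymptotic size with no nuisance parameters. The proof reduces the statistic to a martingale of linear-quadratic forms in the time direction.
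\end{abstract}

\section{INTRODUCTION}

Questions about long-run relations among exchange rates, regional prices or stock prices often involve dozens of series and only a few hundred periods. The standard tool is the likelihood ratio, or trace, test of Johansen (1988, 1991). Its tabulated critical values assume that the number of series $N$ is fixed while the number of periods $T$ grows. When $N/T$ is not small, the test finds cointegration far too often (Ho \& S\o rensen 1996), which led Johansen (2002) to propose a Bartlett-type correction.

Onatski \& Wang (2018) explained the failure. When $N/T$ has a positive limit, the empirical distribution of the squared canonical correlations behind the test converges to a Wachter law. Onatski \& Wang (2019) showed that the extreme correlations converge too, and so established the limit of the trace statistic divided by $N^2$. These are laws of large numbers. The statistic fluctuates on the scale $N$, and a test requires both its limit law on that scale and a centering accurate to $o(N)$. To our knowledge, neither has been obtained, even for Gaussian errors and one lag.

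This paper supplies both. The limit is normal, and the centering and variance are elementary functions of $N$, $T$ and the specification of the regression.

The approach comes from Anatolyev \& Mikusheva (2021), who study two-step estimators in factor models. They arrange linear and quadratic forms in a panel of errors, such as $\sum_{s<t}w_{st}e_s'e_t$, as martingales in time. Serial independence then delivers a central limit theorem (CLT), and the cross-section is restricted only through moments. The trace statistic is not such a form. It is a signed sum of log-determinants, and each error enters all later regressors. We construct an adapted path that starts at a non-random matrix, takes in one error at a time, and ends at the sample Gram matrix. Along this path the increments of the log-determinant are, to sufficient accuracy, linear-quadratic forms with predictable matrix weights.

The closest distributional results are due to Bykhovskaya \& Gorin (2022a, 2022b). They modify Johansen's procedure and show that, for Gaussian errors, a fixed number of the largest correlations converge to the Airy$_1$ process. The trace statistic involves all $N$ correlations and is not covered by those theorems. We treat the statistic without modification and do not assume Gaussianity.

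There is also a large literature on CLTs for spectral statistics. It covers sample covariance matrices (Bai \& Silverstein 2004), canonical correlations of independent samples (Yang \& Pan 2015), and, recently, separable models and their superpositions (Ren et al.\ 2026, Hazarika \& Paul 2026). Our problem differs in that the two sets of variables are built from the same errors, and one of them has unit roots. Variances of the form $-\log\det(I-\mathcal K)$ appear in Hachem et al.\ (2008). Our path is a discrete relative of the method of characteristics for resolvents; see von Soosten \& Warzel (2019).

Section \ref{s:goal} states the problem. Section \ref{s:clt} contains the assumptions and theorems. Section \ref{s:inf} gives the test, Section \ref{s:num} compares the formulas with published approximations, and Section \ref{s:end} concludes. The proofs are in the Appendix.

\section{GOALS AND EXAMPLES}\label{s:goal}

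We observe $N$-vectors $X_{1-k},\dots,X_T$, where $k\ge1$ is fixed. Let $\widehat\Omega_1$ be the residual covariance matrix, with divisor $T$, from the regression
\[
\Delta X_t=\Pi X_{t-1}+\sum_{j=1}^{k-1}\Psi_j\Delta X_{t-j}+\sum_{0\le j<n_1}\phi_jt^j+\text{error},\qquad t=1,\dots,T.
\]
Let $\widehat\Omega_0$ be the same matrix when $\Pi=0$ and only the powers $j<n_0$ are kept. The trace statistic for no cointegration is
\[
LR=T\Lambda,\qquad \Lambda=\log\det\widehat\Omega_0-\log\det\widehat\Omega_1 .
\]
We study it under the random walk null,
\begin{equation}\label{null}
\Delta X_t=\beta+\Sigma^{1/2}e_t,\qquad t=2-k,\dots,T,
\end{equation}
where $\Sigma$ is any positive definite matrix and $X_{1-k}$ is arbitrary. The goal is to find numbers $\mu_{N,T}$ and $\sigma_{N,T}$ such that
\begin{equation}\label{goal}
\frac{\Lambda-\mu_{N,T}}{\sigma_{N,T}}\Rightarrow\mathcal N(0,1).
\end{equation}
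We cover the following specifications.

\paragraph{Example 1.} Restricted constant: $(n_0,n_1)=(0,1)$ and $\beta=0$. This is the usual choice for series without trends, such as interest rates.

\paragraph{Example 2.} Restricted trend: $(n_0,n_1)=(1,2)$ and $\beta$ is arbitrary. This is the usual choice for trending series.

\paragraph{Example 3.} Unrestricted terms: $(n_0,n_1)=(1,1)$ with $\beta=0$, or $(n_0,n_1)=(2,2)$ with $\beta$ arbitrary.

\section{CENTRAL LIMIT THEOREM}\label{s:clt}

The distribution of the data may change with $N$ and $T$. Constants $C$ and $C_p$ do not depend on $N$ or $T$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,\tilde A\rangle=\tr(A'\tilde A)$.

\begin{ass}\label{a:dim}
$N,T\to\infty$, and $c=N/T$ has a limit in $(0,\frac1{k+1})$.
\end{ass}

\begin{ass}\label{a:err}
The vectors $e_t$ are i.i.d.\ with $\E e_t=0$ and $\E e_te_t'=I_N$, and
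\begin{itemize}
\item[(i)] $\E|e_t'Ae_t-\tr A|^p\le C_p\|A\|_F^p$ for all $p\ge2$ and all non-random matrices $A$;
\item[(ii)] the fourth joint cumulants of the coordinates of $e_t$ satisfy $\sum\kappa_{i_1i_2i_3i_4}^2=o(N^2)$;
\item[(iii)] for every unit vector $x$, the variable $x'e_t$ has a density bounded by $C$.
\end{itemize}
\end{ass}

The upper bound in Assumption \ref{a:dim} cannot be raised, because $\widehat\Omega_1$ is singular when $(k+1)N>T$. Assumption \ref{a:err} concerns the standardized errors, so a strong factor structure in $\Sigma$ is allowed. It does not require the coordinates of $e_t$ to be independent.

For instance, let $e_t$ consist of independent groups of bounded size, with arbitrary dependence within groups. Suppose that moments of each order are uniformly bounded and that each group satisfies (iii). Then (i) follows from Burkholder's inequality, the sum in (ii) is $O(N)$, and (iii) follows from the density bound for weighted sums in Rudelson \& Vershynin (2015).

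\subsection{The trace statistic}

\begin{theorem}\label{t:main}
Let (\ref{null}) and Assumptions \ref{a:dim} and \ref{a:err} hold. Put $T_*=T-(k-1)N$ and $\gamma=N/T_*$. In each of Examples 1--3, statement (\ref{goal}) holds with
\begin{align*}
\mu_{N,T}={}&\big(T_*+N+n_1+\tfrac12\big)\log(1+\gamma)-\big(T_*-N-n_0-\tfrac52\big)\log(1-\gamma)\\
&+\big(T_*-2N-n_1-\tfrac12\big)\log(1-2\gamma),\\
\sigma^2_{N,T}={}&2\log\frac{(1-\gamma)^3}{(1+\gamma)(1-2\gamma)(1-\gamma/2)^4}.
\end{align*}
\end{theorem}

The power series of $\sigma^2_{N,T}$ in $\gamma$ starts with $3\gamma^2$ and has non-negative coefficients, so the variance is positive. For $k=1$, the terms of $\mu_{N,T}$ proportional to $T$ and $N$ give the first-order limit of Onatski \& Wang (2018, 2019).

CLTs for spectral statistics usually involve the kurtosis of the errors. The next theorem shows why this one does not.

\subsection{Log-determinants as linear-quadratic forms}\label{s:lq}

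Relabel the errors as $e_1,\dots,e_m$, where $m=T+k-1$. Given an integer $d$ and an interval $\mathcal I$, let $W$ be the $dN\times|\mathcal I|$ matrix with columns $(e_u',\dots,e_{u-d+1}')'$, $u\in\mathcal I$. For a positive definite matrix $B$, put
\[
F=\log\det B+\log\det(WB^{-1}W').
\]
Apart from the effect of deterministic regressors, $\Lambda$ equals $\sum_i\varsigma_iF_i$ for the four choices below. Here $\nabla$ is the $(T-1)\times T$ differencing matrix, and $h_j=1-jc$. When $k=1$, we set $F_2=0$.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$i$&$\varsigma_i$&$d$&$\mathcal I$&$B$&$\theta$&$\alpha$\\
\midrule
1&$+1$&$k$&$\{d,\dots,m\}$&$I_T$&$0$&$1/h_d$\\
2&$-1$&$k-1$&$\{d,\dots,m-1\}$&$I_T$&$0$&$1/h_d$\\
3&$-1$&$k+1$&$\{d,\dots,m\}$&$\nabla\nabla'$&$h_d/h_{d-2}$&$1/(h_{d-1}\theta)$\\
4&$+1$&$k$&$\{d,\dots,m-1\}$&$\nabla\nabla'$&$h_d/h_{d-2}$&$1/(h_{d-1}\theta)$\\
\bottomrule
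\end{tabular}
\end{center}

Fix a row of the table. Write $W=\sum_{s=1}^mE_sL_s'$, where $E_s=I_d\otimes e_s$ and $L_s$ has entries $\mathbb I\{u=s+a\}$ for $u\in\mathcal I$ and $a=0,\dots,d-1$. On the unit circle let $f(z)=\alpha|1-\theta z|^2$. The Fourier coefficients of $1/f$ are $\rho_\tau=\theta^{|\tau|}/(\alpha(1-\theta^2))$. Let $B_0$ be the Toeplitz matrix on $\mathcal I$ with symbol $f$, and define the $d\times d$ matrices
\[
w_{st}=L_s'B_0^{-1}L_t,\qquad \bar w_\tau=(\rho_{\tau+a-b})_{a,b},\qquad\Gamma=\bar w_0 .
\]
For two rows of the table, the second marked by a tilde, let
\[
\mathcal C=\sum_{\tau\in\mathbb Z}\bar w_\tau\otimes\tilde{\bar w}_\tau,\qquad
\mathcal K=c\,(\Gamma\otimes\tilde\Gamma)^{-1}\mathcal C .
\]
When the two rows coincide, $\mathcal J$ is the swap $x\otimes y\mapsto y\otimes x$. Put $\nu=(\mathrm{var}(e_t'e_t)-2N)/T$, which is bounded. Let $\E_t$ denote expectation given $e_1,\dots,e_{t-1}$, and call functions of these variables predictable.

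\begin{theorem}\label{t:lq}
Under Assumptions \ref{a:dim} and \ref{a:err}, for each row with $d\ge1$ there are predictable matrices $G_t$ such that
\[
F=N\log\det(T\Gamma)-dN+\log\det B_0+\tfrac12\tr\big(\mathcal J\log(I-\mathcal K)\big)-\tfrac12d\nu+\sum_{t=1}^m\xi_t+o_p(1),
\]
where $\mathcal K$ pairs the row with itself and
\begin{equation}\label{xi}
\xi_t=\tr\big(w_{tt}(E_t'G_tE_t-\E_t[E_t'G_tE_t])\big)+2\sum_{s<t}\tr\big(E_t'G_sE_sw_{st}\big).
\end{equation}
The $\xi_t$ are martingale differences with $\sum_t\E\xi_t^4\to0$. For any two rows,
\[
\sum_t\E_t[\xi_t\tilde\xi_t]=-2\log\det(I-\mathcal K)+d\tilde d\,\nu+o_p(1).
\]
\end{theorem}

The last term in (\ref{xi}) is the quadratic form of Anatolyev \& Mikusheva (2021), with the inner product weighted by $G_s$. Higher moments enter only through $\nu$, and in proportion to $d$. Since $\sum_i\varsigma_id_i=0$, they cancel in $\Lambda$.

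\section{VALID INFERENCE}\label{s:inf}

\begin{corollary}
Under the conditions of Theorem \ref{t:main}, the test that rejects when
\[
LR>T(\mu_{N,T}+z\,\sigma_{N,T})
\]
has rejection probability tending to $1-\Phi(z)$, where $\Phi$ is the standard normal distribution function. Critical values taken from the distribution of $LR$ for standard Gaussian random walks, with the same $N$, $T$ and specification, also give correct asymptotic size.
\end{corollary}

Both claims hold because the normalization in (\ref{goal}) is the same for every error distribution that satisfies Assumption \ref{a:err}.

The bounded terms in $\mu_{N,T}$ cannot be dropped. For small $\gamma$ they amount to about $(3n_1-n_0-1)/\sqrt3$ standard deviations, which is $2.3$ in Example 2.

\section{NUMERICAL CHECKS}\label{s:num}

We report no new simulations, but the formulas can be compared with published ones. Expanding in $\gamma$ gives
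\[
T_*\mu_{N,T}=2N^2+(3n_1-n_0-1)N+O(N^2\gamma),\qquad T_*^2\sigma_{N,T}^2=3N^2(1+O(\gamma)).
\]
The coefficient of $N$ is $2$ in Example 1 and $4$ in Example 2. Doornik (1998) fits response surfaces to simulations of the fixed-$N$ limit laws. His leading terms are $2N^2$ for the mean and $3N^2$ for the variance, and the coefficients of $N$ in his means are close to $2$ and $4$ in these two cases. This agreement is a check and plays no part in the proofs.

For a sense of scale, take Example 2 with $N=20$, $T=100$ and $k=1$. Theorem \ref{t:main} centers $LR$ at $1003$, with standard deviation $40$. The value $2N^2+4N=880$ lies three standard deviations lower.

\section{CONCLUDING REMARKS}\label{s:end}

Theorem \ref{t:main} concerns the random walk null, with any number of lags fitted. It does not cover non-zero short-run coefficients in the data or a null of positive cointegration rank. We also leave out regressions with no intercept, for which the statistic depends on the initial values. Theorem \ref{t:lq} may serve as a starting point for these cases and for the study of power.

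\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{APPENDIX: PROOFS}

\subsection{Preliminary results}

We use two published results besides standard martingale inequalities.

The first is the martingale CLT (Hall \& Heyde 1980, Corollary 3.1). If martingale differences satisfy $\sum\E\xi_t^4\to0$, and $\sum\E_t\xi_t^2$ converges in probability to a constant $\sigma^2$, then $\sum\xi_t\Rightarrow\mathcal N(0,\sigma^2)$.

The second follows from the main theorem of Tikhomirov (2018). Let $m\ge2N$, and let the $e_t$ be i.i.d.\ with mean zero, identity covariance and $\sup_{\|x\|=1}\E|x'e_t|^p\le C$ for some $p>2$. Then $\|\sum_{t\le m}e_te_t'\|\le C'(m+\max_t\|e_t\|^2)$ with probability at least $1-1/N$. Under Assumption \ref{a:err}(i) this bound is at most $CT$ with probability tending to one.

\begin{lemma}\label{l:eig}
For any two rows $i,j$, the eigenvalues of $\mathcal K_{ij}$ lie in $[0,1)$ and are bounded away from one. Moreover,
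\[
-2\sum_{i,j}\varsigma_i\varsigma_j\log\det(I-\mathcal K_{ij})=\sigma_{N,T}^2,\qquad
\sum_i\varsigma_i\tr\big(\mathcal J\log(I-\mathcal K_{ii})\big)=\log\frac{(1-\gamma)^3(1+\gamma)}{1-2\gamma}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{l:eig}.}
Work in $L^2$ of the uniform law on the circle. Let $\mathcal V(d,\theta)$ be the span of $\varphi_a=z^a/(\sqrt\alpha(1-\theta z))$, $0\le a<d$, and let $\pi(z,y)$ be the kernel of the orthogonal projection on it. The matrix $\Gamma$ is the Gram matrix of the $\varphi_a$. By Parseval's identity, $\mathcal C$ is the Gram matrix of the products $\varphi_a\overline{\tilde\varphi_{a'}}$. Hence $\mathcal K$ has the same non-zero eigenvalues as $c\mathcal H$, where $\mathcal H\ge0$ has kernel $\pi(z,y)\overline{\tilde\pi(z,y)}$. The products span a space of dimension $d+\tilde d-1$, which contains the range of $\mathcal H$. The swap $\mathcal J$ corresponds to the reflection $g(z)\mapsto g(\bar z)$.

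If $d\ge2$, or if $d=1$ and $\theta=0$, then $\mathcal V(d,\theta)=\mathbb C\oplus z\mathcal V(d-1,\theta)$. Thus $\pi=1+z\bar y\,\pi^-$, where the minus sign indicates that $d$ is lowered by one. If this holds for both rows, multiplying the kernels gives $\mathcal H=\mathcal P+\mathcal H^-$. Here $\mathcal P$ is the orthogonal projection on $\mathbb C\oplus z\mathcal V^-\oplus\overline{z\tilde{\mathcal V}^-}$. It has rank $d+\tilde d-1$, so its range equals that of $\mathcal H$ and contains that of $\mathcal H^-$. Therefore
\[
I-c\mathcal H=(I-c\mathcal P)\Big(I-\frac c{1-c}\mathcal H^-\Big),
\]
and the two factors commute. The first adds $(d+\tilde d-1)\log(1-c)$ to the log-determinant. For equal rows it adds $\log(1-c)$ to the trace against $\mathcal J$, because $\tr(\mathcal{JP})=1$. Both contributions vanish from the signed sums, as $\sum_i\varsigma_i=0$.

After $k-1$ such steps, $c$ has become $\gamma$ and row 2 has disappeared. Rows 1, 4 and 3 have $(d,\theta)$ equal to $(1,0)$, $(1,\frac{1-\gamma}{1+\gamma})$ and $(2,1-2\gamma)$. Now
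\[
\sum_\tau\theta^{|\tau|}\tilde\theta^{|\tau|}=\frac{1+\theta\tilde\theta}{1-\theta\tilde\theta},\qquad
\sum_\tau\theta^{|\tau|}\tilde\theta^{|\tau+1|}=\frac{\theta+\tilde\theta}{1-\theta\tilde\theta}.
\]
For $d=\tilde d=1$, the non-zero eigenvalue of $\mathcal H$ is the first sum. For $d=1$ and $\tilde d=2$, the vectors $(1,\pm1)'$ give the eigenvalues $(1\pm\theta)/(1-\theta\tilde\theta)$. For the pair $(3,3)$, one more reduction step gives the eigenvalues $1$, $1$ and $2/(1-\theta^2)$, with eigenfunctions that are even, odd and even under $\mathcal J$. The non-zero eigenvalues of $\gamma\mathcal H$ are thus:
\begin{center}
\begin{tabular}{cccccc}
\toprule
$(1,1)$&$(1,4)$&$(4,4)$&$(1,3)$&$(4,3)$&$(3,3)$\\
\midrule
$\gamma$&$\gamma$&$\frac{1+\gamma^2}2$&$\gamma,\ \gamma$&$\frac1{2-\gamma},\ \frac\gamma{2-\gamma}$&$\gamma,\ \gamma,\ \frac1{2(1-\gamma)}$\\
\bottomrule
\end{tabular}
\end{center}
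They are bounded away from one because $\lim\gamma<1/2$. Substitution gives the two formulas. $\blacksquare$

\medskip
Fix $\epsilon>0$ so small that $t_0=\lfloor(1-\epsilon)T\rfloor$ satisfies $t_0-k\ge(k+1)N+\epsilon T$ for large $T$.

\begin{lemma}\label{l:min}
There is $c_0>0$ such that the following event $\mathcal E$ has probability tending to one: for all $x=(x_0',\dots,x_k')'\in\mathbb R^{(k+1)N}$,
\[
\sum_{u=k+1}^{t_0}y_u^2\ge c_0T\|x\|^2,\qquad\text{where } y_u=\sum_{a=0}^kx_a'e_{u-a}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{l:min}.}
We use a net argument, as in Litvak et al.\ (2005). With probability tending to one, the map $x\mapsto y$ has norm at most $C_1\sqrt T$. We prove the bound for unit vectors with $x_0=\dots=x_{j-1}=0$, by downward induction from $j=k$.

If $j<k$, the induction hypothesis and the norm bound cover the vectors with $\|x_j\|<\varrho$, for a small fixed $\varrho>0$. If $j=k$, take $\varrho=1$. Now let $\|x_j\|\ge\varrho$. Given the errors before time $u-j$, the earlier coordinates of $y$ are known and $y_u$ has density at most $C/\varrho$. So $y$ has joint density at most $(C/\varrho)^{t_0-k}$, and
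\[
\mathbb P\big(\|y\|\le2C_1\epsilon_1\sqrt T\big)\le(C\epsilon_1/\varrho)^{t_0-k}.
\]
These vectors $x$ have an $\epsilon_1$-net with at most $(3/\epsilon_1)^{(k+1)N}$ points. For small fixed $\epsilon_1$, the union bound over the net tends to zero. The norm bound then gives $\|y\|\ge C_1\epsilon_1\sqrt T$ for all of them. $\blacksquare$

\paragraph{The path.}
Fix a row and put $M=c\Gamma^{-1}$. Since
\[
x'\Gamma^{-1}x=\alpha\Big((1-\theta^2)x_0^2+\sum_{a=1}^{d-1}(x_a-\theta x_{a-1})^2\Big),
\]
the matrix $\sum_sL_sML_s'$ is Toeplitz with symbol $c\alpha\{1-\theta^2+(d-1)|1-\theta z|^2\}$. The symbol of $B$ is $1$ or $|1-z|^2$. For the tabulated $\theta$ and $\alpha$ these two symbols add up to $f$, so
\[
B_0=B+\sum_sL_sML_s'.
\]
The explicit inverse of a tridiagonal Toeplitz matrix gives, for some fixed $\vartheta\in(\theta,1)$,
\begin{equation}\label{w}
\|w_{st}\|\le C\vartheta^{|s-t|},\qquad\|w_{st}-\bar w_{s-t}\|\le C\vartheta^{\min(s,t,m-s,m-t)}.
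\end{equation}
For $t=0,\dots,m$ define
\[
H_t=\begin{pmatrix}Z_t\otimes I_N&W_t\\W_t'&-B_t\end{pmatrix},\quad
W_t=\sum_{s\le t}E_sL_s',\quad Z_t=\sum_{s>t}w_{ss},\quad B_t=B+\sum_{s>t}L_sML_s'.
\]
Then $H_0$ is non-random, $Z_0=T\Gamma+O(1)$, and $\log|\det H_m|=F$. Let $H_t^\circ$ be $H_{t-1}$ with $Z_t$ in place of $Z_{t-1}$; it is predictable. A matrix of this shape, with ingredients $Z_\bullet,W_\bullet,B_\bullet$, has inverse
\begin{equation}\label{inv}
\begin{pmatrix}G&Q\\Q'&-P\end{pmatrix},\qquad
\begin{aligned}
G&=(Z_\bullet\otimes I_N+W_\bullet B_\bullet^{-1}W_\bullet')^{-1},\qquad Q=GW_\bullet B_\bullet^{-1},\\
P&=B_\bullet^{-1}-B_\bullet^{-1}W_\bullet'GW_\bullet B_\bullet^{-1}.
\end{aligned}
\end{equation}

For $t>t_0$ we work on $\mathcal E$, and set all inverses and increments to zero off $\mathcal E$. The event depends only on $e_1,\dots,e_{t_0}$, so martingale differences remain martingale differences.

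\begin{lemma}\label{l:sure}
For $t\ge1$ and $u\ge t$, the blocks of both $H_t^{-1}$ and $(H_t^\circ)^{-1}$ satisfy
\[
\|G\|\le C/T,\qquad\|QL_u\|\le CT^{-1/2}\vartheta^{u-t},\qquad\|L_t'PL_u\|\le C\vartheta^{u-t}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{l:sure}.}
For $t\le t_0$ we have $Z_t\ge(T/C)I$ by (\ref{w}). For $t>t_0$, the columns $u\le t_0$ of $W_\bullet$ are complete and $\|B_\bullet\|\le C$, so Lemma \ref{l:min} applies. This bounds $G$.

Next, $y'B_\bullet y\ge C^{-1}\sum_{u\ge t}y_u^2$. The term $L_uML_u'$ controls $y_u$ for $u>t$. The matrix $B$ controls either $y_t$ or $y_t-y_{t+1}$, with $y=0$ outside $\mathcal I$. Hence $x'B_\bullet^{-1}x\le C\|x\|^2$ for $x$ supported on $\{u\ge t\}$. Since $0\le P\le B_\bullet^{-1}$ and $Q'Q\le\|G\|B_\bullet^{-1}$, the remaining bounds hold without the factor $\vartheta^{u-t}$.

For $u\ge t+d$, column $u$ of $W_\bullet$ is zero and row $u$ of $B_\bullet$ equals that of $B_0$. Apply the inverse to a vector that vanishes at these positions. The result $y$ satisfies $(1+\theta^2)y_u=\theta(y_{u-1}+y_{u+1})$ for $u\ge t+d$, with zero boundary value to the right of $\mathcal I$. Thus $|y_u|\le\theta^{u-t-d+1}|y_{t+d-1}|$, which gives the decay. $\blacksquare$

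\paragraph{One step along the path.}
From now on $G_t,Q_t,P_t$ are the blocks of $(H_t^\circ)^{-1}$. The $N\times N$ blocks of $G_t$ are $G_{t,ab}$, and $\tr_NG_t$ is the $d\times d$ matrix of their traces.

We write $Y=O(y)$ if $\E\|Y\|^p\le C_py^p$ for every $p$, uniformly in time indices. We write $Y=O_t(y)$ if this holds with $\E_t$ and predictable $y$. Superscripts $F$ and $*$ indicate the Frobenius and nuclear norms. Put
\begin{gather*}
V_t=G_tE_t,\qquad q_t=Q_tL_t,\qquad v_t=L_t'P_tL_t,\qquad\lambda_t=E_t'q_t,\\
\delta_t=E_t'G_tE_t-\tr_NG_t,\qquad\eta_t=\tr_NG_t-M,\qquad r_t=T^{-1}+\|\eta_t\|.
\end{gather*}
Assumption \ref{a:err}(i) with $A=xx'$ gives $x'e_t=O(\|x\|)$. So $V_t$, $q_t$, $\delta_t$ and $\lambda_t$ are $O_t(T^{-1/2})$, while $v_t$ and $\eta_t$ are bounded.

We have $H_{t-1}=H_t^\circ+\mathrm{diag}(w_{tt}\otimes I_N,0)$ and $H_t=H_t^\circ+U_tKU_t'$, where $U_t=\mathrm{diag}(E_t,L_t)$ and $K=\left(\begin{smallmatrix}0&I\\I&M\end{smallmatrix}\right)$. Define $S_t$ by
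\[
S_t^{-1}=K^{-1}+U_t'(H_t^\circ)^{-1}U_t=\bar S_t^{-1}+\Theta_t,\qquad
\bar S_t=\begin{pmatrix}v_t&I\\I&0\end{pmatrix},\quad
\Theta_t=\begin{pmatrix}\delta_t+\eta_t&\lambda_t\\\lambda_t'&0\end{pmatrix}.
\]
The Woodbury and determinant identities give
\begin{align}
H_t^{-1}-H_{t-1}^{-1}&=\binom{G_t}{Q_t'}\big(w_{tt}\otimes I_N+O_t(T^{-1})\big)\binom{G_t}{Q_t'}'-Y_tS_tY_t',\label{step}\\
\log\frac{|\det H_t|}{|\det H_{t-1}|}&=\log|\det(I+\bar S_t\Theta_t)|-\log\det\big(I+G_t(w_{tt}\otimes I_N)\big),\label{det}
\end{align}
where $Y_t=\left(\begin{smallmatrix}V_t&q_t\\Q_t'E_t&-P_tL_t\end{smallmatrix}\right)$. The first term on the right of (\ref{step}) is $(H_t^\circ)^{-1}-H_{t-1}^{-1}$. Denote the blocks of (\ref{step}) by $\Delta_t^G$, $\Delta_t^Q$ and $-\Delta_t^P$.

Also $S_t=K-KU_t'H_t^{-1}U_tK$, so Lemma \ref{l:sure} gives
\begin{equation}\label{Sbound}
\|S_t\|+\|S_t^{-1}\|\le C(1+\|e_t\|^2/T).
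\end{equation}
Let $\Theta_t^0$ be $\Theta_t$ with $\eta_t$ deleted, so that $\E_t\Theta_t^0=0$. The identity $S=\bar S-\bar S\Theta\bar S+\bar S\Theta\bar S\Theta S$ yields
\begin{equation}\label{S}
S_t=\bar S_t-\bar S_t\Theta_t^0\bar S_t+O_t(r_t).
\end{equation}
Finally, $G_{t+1}-G_t$ is the sum of a matrix of rank at most $2d$ and norm at most $C/T$, and a matrix of norm at most $C/T^2$. Its nuclear norm therefore satisfies
\begin{equation}\label{slow}
\|G_{t+1}-G_t\|_*\le C/T.
\end{equation}

\subsection{Proofs for log-determinants}

\begin{lemma}\label{l:first}
\begin{itemize}
\item[(i)] $\eta_t=O(T^{-1})$ and $v_t-w_{tt}=O(T^{-1/2})$.
\item[(ii)] $q_t=\sum_{s<t}V_sw_{st}+O(T^{-1})$.
\item[(iii)] $\Delta_t^G=-\sum_{\max(r,s)=t}V_rw_{rs}V_s'+O^F(T^{-3/2})$ and $\E_t\Delta_t^G=O^F(T^{-2})$. If $A$ is predictable and $\|A\|\le C$, then $\tr(A\Delta_t^G)=O(T^{-3/2})$.
\end{itemize}
\end{lemma}

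\paragraph{Proof of Lemma \ref{l:first}.}
(i) For $u>s$ put $x_u=L_u'Q_s'E_s=O_s(T^{-1/2}\vartheta^{u-s})$ and $y_u=-L_u'P_sL_s$. The latter is predictable, with norm at most $C\vartheta^{u-s}$. By (\ref{step}) and (\ref{S}), for $s<t\le u$,
\[
L_t'\Delta_s^PL_u=\zeta_{stu}+O_s(r_s\vartheta^{t+u-2s}),\qquad\zeta_{stu}=x_ty_u'+y_tx_u'-y_t\delta_sy_u'.
\]
Here $\E_s\zeta_{stu}=0$ and $\zeta_{stu}=O_s(T^{-1/2}\vartheta^{t+u-2s})$. The $P$-block of $H_0^{-1}$ is $B_0^{-1}$, so summing over $s$ gives
\begin{equation}\label{P}
L_t'P_tL_u-w_{tu}=\sum_{s<t}\big(\zeta_{stu}+O_s(r_s\vartheta^{t+u-2s})\big)+O(T^{-1}\vartheta^{u-t}).
\end{equation}

Now consider the upper left block of (\ref{step}). Let $\psi$ be an entry of $\bar S_t\Theta_t^0\bar S_t$. It is conditionally centered and $O_t(T^{-1/2})$. By duality, the Cauchy--Schwarz inequality and Assumption \ref{a:err}(i),
\[
\|\E_t[\psi e_t]\|+\|\E_t[\psi e_te_t']\|_F\le CT^{-1/2}.
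\]
Hence the conditional mean of $(V_t,q_t)\bar S_t\Theta_t^0\bar S_t(V_t,q_t)'$ has nuclear norm at most $CT^{-2}$. The matrix itself is $O_t^*(T^{-3/2})$. It follows that
\begin{equation}\label{G}
\Delta_t^G=G_t\big((w_{tt}-v_t)\otimes I_N\big)G_t+D_t+O_t^*(r_t/T),
\end{equation}
where $\E_tD_t=0$ and
\[
D_t=-G_t(E_tv_tE_t'-v_t\otimes I_N)G_t-V_tq_t'-q_tV_t'+O_t^*(T^{-3/2}).
\]
By Assumption \ref{a:err}(i), $\tr(AD_t)=O_t(T^{-3/2})$ for bounded predictable $A$.

Since $NZ_0^{-1}=M+O(T^{-1})$, we have $\eta_t=O(T^{-1})+\sum_{s<t}\tr_N\Delta_s^G$. Fix $p\ge2$, and let $\omega_t$ be the largest $L^p$ norm among $\eta_1,\dots,\eta_t$. By Burkholder's inequality the $D_s$ contribute $O(T^{-1})$.

Into the first term of (\ref{G}) substitute (\ref{P}). The linear map $\mathcal D_s(A)=\tr_N(G_s(A\otimes I_N)G_s)$ has norm at most $C/T$, and $\|\mathcal D_s-\mathcal D_{s-\tau}\|\le C\tau/T^2$ by (\ref{slow}). For each lag $\tau\ge1$,
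\[
\sum_{\tau<s<t}\mathcal D_s(\zeta_{s-\tau,s,s})=\sum_{\tau<s<t}\mathcal D_{s-\tau}(\zeta_{s-\tau,s,s})+O(\tau\vartheta^\tau T^{-3/2})=O(\tau\vartheta^\tau T^{-1}),
\]
because the middle sum is a martingale. These bounds are summable in $\tau$. The triangle inequality for the terms involving $r_s$ now gives
\[
\omega_t\le\frac CT+\frac CT\sum_{s<t}\omega_s.
\]
By Gronwall's inequality $\omega_t\le C/T$. So $\eta_t=O(T^{-1})$, and (\ref{P}) is $O(T^{-1/2}\vartheta^{u-t})$.

(ii) For $s<t$, (\ref{step}), (\ref{S}) and the bound on (\ref{P}) give
\[
\Delta_s^QL_t=V_sL_s'P_sL_t+O(T^{-1}\vartheta^{t-s})=V_sw_{st}+O(T^{-1}\vartheta^{t-s}).
\]
Sum over $s$, noting that the $Q$-block of $H_0^{-1}$ is zero.

(iii) Substitute (i) and (ii) into (\ref{G}), and use $\|G_t(A\otimes I_N)G_t\|_F\le CT^{-3/2}\|A\|$. $\blacksquare$

\medskip
For two rows, let $R_t$ be the symmetric $d\tilde d\times d\tilde d$ matrix with entries
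\[
(R_t)_{aa',bb'}=T\langle G_{t,ab},\tilde G_{t,a'b'}\rangle.
\]
It is bounded, and $\|R_{t+1}-R_t\|\le C/T$ by (\ref{slow}). Regard the fourth cumulants as a linear operator $\kappa$ on $N\times N$ matrices, so that
\begin{equation}\label{cov}
\mathrm{cov}(e_t'Ae_t,e_t'\tilde Ae_t)=\langle A,\tilde A\rangle+\langle A,\tilde A'\rangle+\langle A,\kappa\tilde A\rangle.
\end{equation}
By Assumption \ref{a:err}(i), $\|\kappa A\|_F\le C\|A\|_F$.

\begin{lemma}\label{l:second}
Uniformly in $t$, with errors tending to zero in $L^1$:
\begin{itemize}
\item[(i)] $R_t=R(t/T)+o(1)$, where $R(x)=(c^{-1}\Gamma\otimes\tilde\Gamma-x\mathcal C)^{-1}$;
\item[(ii)] $T\langle G_{t,ab},\kappa\tilde G_{t,a'b'}\rangle=\nu(\Gamma^{-1})_{ab}(\tilde\Gamma^{-1})_{a'b'}+o(1)$.
\end{itemize}
\end{lemma}

\paragraph{Proof of Lemma \ref{l:second}.}
(i) Let $g_{s,ab}=G_{s,ab}e_s$ be the blocks of $V_s$. Then
\begin{equation}\label{gg}
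T\,g_{r,ab}'\,\tilde g_{s,a'b'}=\mathbb I\{r=s\}(R_s)_{aa',bb'}+O(T^{-1/2}).
\end{equation}
For $r=s$ this is Assumption \ref{a:err}(i). For $r\ne s$ the left side is a linear form in the later error, with predictable coefficient $O(T^{-1/2})$.

Define $R_t^+$ like $R_t$, using the blocks of $H_t^{-1}$. Then $R_t-R_{t-1}^+=O(T^{-1})$. In $R_t^+-R_{t-1}^+$, the terms linear in $\Delta_t^G$ or $\tilde\Delta_t^G$ are $O(T^{-3/2})$ by Lemma \ref{l:first}(iii). The product term is evaluated by the same lemma and (\ref{gg}). This gives
\[
R_t^+-R_{t-1}^+=\frac1TR_t\Big(\sum_{\max(r,s)=t}w_{rs}\otimes\tilde w_{rs}\Big)R_t+O(T^{-3/2}).
\]
By (\ref{w}), $R_t=R(0)+T^{-1}\sum_{s<t}R_s\mathcal CR_s+o(1)$ uniformly in $t$. The function $R$ solves $dR/dx=R\mathcal CR$ and is bounded on $[0,m/T]$ by Lemma \ref{l:eig}. Gronwall's inequality proves (i).

(ii) By Lemma \ref{l:first}(iii),
\[
G_t=T^{-1}\Gamma^{-1}\otimes I_N+\sum_{s<t}(\Delta_s^G-\E_s\Delta_s^G)+O^F(T^{-1}).
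\]
Each martingale difference equals $-\Xi_s+O^F(T^{-3/2})$, where $\Xi_s$ is $\sum_{\max(r,u)=s}V_rw_{ru}V_u'$ minus its conditional mean.

For non-random $A$ we have $\E\langle A,\Xi_{s,ab}\rangle^2\le CT^{-4}\|A\|_F^2$. For the term $r=u$ this is Assumption \ref{a:err}(i). For the other terms, integrate over the later error and then over the earlier one. Taking for $A$ each row of $\kappa$ in turn gives $\E\|\kappa\Xi_{s,ab}\|_F^2\le CT^{-4}\sum\kappa_{i_1i_2i_3i_4}^2$. By orthogonality of martingale differences and Assumption \ref{a:err}(ii),
\[
\E\big\|\kappa\big(G_{t,ab}-T^{-1}(\Gamma^{-1})_{ab}I_N\big)\big\|_F^2\le CT^{-3}\sum\kappa_{i_1i_2i_3i_4}^2+CT^{-2}=o(T^{-1}).
\]
Since $\|G_t\|_F\le CT^{-1/2}$ and $\langle I_N,\kappa I_N\rangle=T\nu$, statement (ii) follows. $\blacksquare$

\paragraph{Proof of Theorem \ref{t:lq}.}
Expand (\ref{det}) to second order. By (\ref{Sbound}), the remainder in the first logarithm is at most $C(1+\|e_t\|^2/T)\|\Theta_t\|^3$, whether or not $\Theta_t$ is small. The terms linear in $\eta_t$ combine to $\tr((v_t-w_{tt})\eta_t)=O(T^{-3/2})$. So by Lemma \ref{l:first}(i), the right side of (\ref{det}) is
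\[
-\tr(w_{tt}M)+\tr(v_t\delta_t)+2\tr\lambda_t-\tfrac12\chi_t+O(T^{-3/2}),
\]
where
\[
\chi_t=\tr\big((w_{tt}\delta_t)^2\big)+4\tr(w_{tt}\lambda_t\delta_t)+2\tr(\lambda_t^2)-\tr\big((G_t(w_{tt}\otimes I_N))^2\big).
\]
By Lemma \ref{l:first}, $\tr(v_t\delta_t)+2\tr\lambda_t-\xi_t$ is a martingale difference of order $O(T^{-1})$. So is $\chi_t-\E_t\chi_t$. Both have sums $O(T^{-1/2})$. Since $Z_0=T\Gamma+O(1)$,
\[
\log|\det H_0|-\sum_t\tr(w_{tt}M)=N\log\det(T\Gamma)-dN+\log\det B_0+O(T^{-1}).
\]
Also $\xi_t=O(T^{-1/2})$, so $\sum\E\xi_t^4\to0$.

It remains to compute conditional second moments. Below, $o(1)$ denotes a term whose $L^1$ norm, averaged over $t$, tends to zero. Write $\mathcal C=\mathcal C_0+\mathcal C_-+\mathcal C_-'$, where $\mathcal C_0=\Gamma\otimes\tilde\Gamma$ and $\mathcal C_-$ collects the terms with $\tau<0$. We claim that
\begin{align*}
T\E_t[\delta_{t,ab}\tilde\delta_{t,a'b'}]&=(R_t)_{aa',bb'}+(R_t)_{ab',ba'}+\nu(\Gamma^{-1})_{ab}(\tilde\Gamma^{-1})_{a'b'}+o(1),\\
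T\E_t[\lambda_{t,ab}\tilde\lambda_{t,a'b'}]&=(R_t\mathcal C_-)_{aa',bb'}+o(1),\\
T\E_t[\lambda_{t,ab}\tilde\delta_{t,a'b'}]&=o(1).
\end{align*}
The first line follows from (\ref{cov}) and Lemma \ref{l:second}(ii). The second follows from Lemma \ref{l:first}(ii), (\ref{gg}) and (\ref{w}).

For the third, let $\ell(A)=\E[e_t(e_t'Ae_t-\tr A)]$, so that $\|\ell(A)\|\le C\|A\|_F$. By Lemma \ref{l:first}(ii), it suffices to bound the products $g_{s,ab}'\ell(\tilde G_{t,a'b'})$, $s<t$, which carry weights of order $\vartheta^{t-s}$. Replacing $\tilde G_t$ by $\tilde G_s$ costs $O((t-s)T^{-3/2})$ by (\ref{slow}). What remains is a linear form in $e_s$ with predictable coefficient $O(T^{-3/2})$. This proves the claim.

Since $R_t$ is symmetric, the claim gives
\[
T\E_t[\xi_t\tilde\xi_t]=2\tr(R_t\mathcal C_0)+4\tr(R_t\mathcal C_-)+d\tilde d\,\nu+o(1)=2\tr(R_t\mathcal C)+d\tilde d\,\nu+o(1).
\]
In $\E_t\chi_t$, the contribution of $(R_t)_{ab',ba'}$ cancels the last term of $\chi_t$. For equal rows $\mathcal J$ commutes with $R_t$ and $\mathcal C_-$, so
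\[
T\E_t\chi_t=\tr(\mathcal JR_t\mathcal C_0)+2\tr(\mathcal JR_t\mathcal C_-)+d\nu+o(1)=\tr(\mathcal JR_t\mathcal C)+d\nu+o(1).
\]
Sum over $t$, and use Lemma \ref{l:second}(i) with $\int_0^1R(x)\mathcal C\,dx=-\log(I-\mathcal K)$. $\blacksquare$

\subsection{Proofs for the trace statistic}

Let $P^\dagger$ be the $P$-block of $H_m^{-1}$. The next lemma accounts for deterministic regressors.

\begin{lemma}\label{l:det}
If $x$ is a non-random vector with bounded entries, then $x'P^\dagger x=x'B_0^{-1}x+O_p(T^{1/2})$.
\end{lemma}

\paragraph{Proof of Lemma \ref{l:det}.}
Stop before the first $t$ with $\|\eta_t\|>T^{-1/2}$. This time is predictable. By Lemma \ref{l:first}(i), the probability that it occurs tends to zero. Until then $S_t=\bar S_t+O_t(T^{-1/2})$.

Put $y_t=Q_tx$, $z_t=L_t'P_tx$ and $b_t=\|y_t\|+\|z_t\|$. From (\ref{step}),
\begin{align*}
\Delta_t^Qx&=-V_t(v_tE_t'y_t-z_t)-q_tE_t'y_t+O_t(b_t/T),\\
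L_u'\Delta_t^Px&=O_t\big(\vartheta^{u-t}(\|y_t\|+T^{-1/2}\|z_t\|)\big),\qquad u>t,\\
x'\Delta_t^Px&=y_t'(E_tv_tE_t'-w_{tt}\otimes I_N)y_t-2z_t'E_t'y_t+O_t(T^{-1/2}b_t^2).
\end{align*}
Write $|\cdot|_p$ for the $L^p$ norm. The entries of $B_0^{-1}x$ are bounded, so for large $T$ the second line gives
\[
\max_{s\le t}|z_s|_p\le C\big(1+\max_{s\le t}|y_s|_p\big).
\]
The first line is $O_t(T^{-1/2}b_t)$, and its conditional mean has norm at most $Cb_t/T$. Burkholder's inequality for Hilbert-valued martingales gives $|y_t|_p^2\le CT^{-1}\sum_{s<t}|b_s|_p^2$. By Gronwall's inequality, $b_t=O(1)$.

The third line is therefore $O(1)$, and its conditional mean is $O(T^{-1/2})$ by Lemma \ref{l:first}(i). Its sum over $t$ is $O(T^{1/2})$. $\blacksquare$

\paragraph{Proof of Theorem \ref{t:main}.}
The statistic is unchanged by a nonsingular linear transformation of the data. The deterministic regressors absorb $X_{1-k}$ and $\beta$. So take $\Sigma=I_N$ and $\beta=0$.

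The determinant of a residual sum of squares matrix is a ratio of two Gram determinants. For $\widehat\Omega_0$ these involve $(\Delta X_t,\dots,\Delta X_{t-k+1})$, with and without the first block. For $\widehat\Omega_1$ they involve $(X_t,\dots,X_{t-k})$, with and without the first block. In each case the deterministic regressors are projected out first.

The projection off a constant is $\nabla'(\nabla\nabla')^{-1}\nabla$. Hence the four Gram matrices are
\[
WB^{-1}W'-WB^{-1}U(U'B^{-1}U)^{-1}U'B^{-1}W',
\]
with $W$ and $B$ as in Section \ref{s:lq}. The columns of $U$ are $(t/T)^j$, $0\le j<n$, where $n=n_0$ in rows 1 and 2 and $n=n_1-1$ in rows 3 and 4. By (\ref{inv}), the log-determinant of this matrix is
\[
F+\log\det(U'P^\dagger U)-\log\det(U'B^{-1}U)-\log\det B.
\]
Lemma \ref{l:det} and polarization give
\[
U'P^\dagger U=U'B_0^{-1}U+O_p(T^{1/2})=U'U/f(1)+O_p(T^{1/2}).
\]
The matrix $U'U/T$ has a nonsingular limit. Terms that involve only $U$ and $B$ cancel between rows of opposite sign, so
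\[
\Lambda=\sum_i\varsigma_i\big(F-n\log f(1)\big)_i+o_p(1).
\]

Apply Theorem \ref{t:lq}. Terms proportional to $d$ or $d\tilde d$ with a common coefficient cancel, because $\sum_i\varsigma_id_i=0$. By Lemma \ref{l:eig} and the martingale CLT,
\[
\sigma_{N,T}^{-1}\sum_t\sum_i\varsigma_i\xi_t^{(i)}\Rightarrow\mathcal N(0,1).
\]
We have $\det\Gamma=\alpha^{-d}/(1-\theta^2)$ and $\det B_0=\alpha^{|\mathcal I|}(1+o(1))/(1-\theta^2)$. In rows 3 and 4,
\[
1-\theta^2=\frac{4c\,h_{d-1}}{h_{d-2}^2},\qquad
\alpha(1-\theta^2)=\frac{4c}{h_{d-2}h_d},\qquad
f(1)=\frac{4c^2}{h_{d-2}h_{d-1}h_d}.
\]
The ratios of $h_{k-2}$, $h_k$ and $h_{k+1}$ to $h_{k-1}$ are $1+\gamma$, $1-\gamma$ and $1-2\gamma$. The centering is thus the sum of three terms. The first is
\begin{multline*}
\sum_i\varsigma_i\big((T-dN)\log\alpha-N\log(1-\theta^2)\big)_i\\
=(T_*+N)\log(1+\gamma)-(T_*-N)\log(1-\gamma)+(T_*-2N)\log(1-2\gamma).
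\end{multline*}
The second is
\[
\sum_i\varsigma_i\big((|\mathcal I|-T)\log\alpha-\log(1-\theta^2)-n\log f(1)\big)_i=(n_0+1)\log(1-\gamma)+n_1\log\frac{1+\gamma}{1-2\gamma}.
\]
The third, from Lemma \ref{l:eig}, is $\frac12\log\{(1-\gamma)^3(1+\gamma)/(1-2\gamma)\}$. They add up to $\mu_{N,T}$. $\blacksquare$

\section*{REFERENCES}
\begin{hangparas}{.2in}{1}

Anatolyev, S. \& A. Mikusheva (2021) Limit theorems for factor models. \textit{Econometric Theory} 37, 1034--1074.

Bai, Z.D. \& J.W. Silverstein (2004) CLT for linear spectral statistics of large-dimensional sample covariance matrices. \textit{Annals of Probability} 32, 553--605.

Bykhovskaya, A. \& V. Gorin (2022a) Cointegration in large VARs. \textit{Annals of Statistics} 50, 1593--1617.

Bykhovskaya, A. \& V. Gorin (2022b) Asymptotics of cointegration tests for high-dimensional VAR($k$). arXiv:2202.07150.

Doornik, J.A. (1998) Approximations to the asymptotic distributions of cointegration tests. \textit{Journal of Economic Surveys} 12, 573--593.

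Hachem, W., P. Loubaton \& J. Najim (2008) A CLT for information-theoretic statistics of Gram random matrices with a given variance profile. \textit{Annals of Applied Probability} 18, 2071--2130.

Hall, P. \& C.C. Heyde (1980) \textit{Martingale Limit Theory and Its Application}. Academic Press.

Hazarika, J. \& D. Paul (2026) CLT for linear spectral statistics of sample covariances of superimposition of separable covariance components. arXiv:2611.34323.

Ho, M.S. \& B.E. S\o rensen (1996) Finding cointegration rank in high dimensional systems using the Johansen test: An illustration using data based Monte Carlo simulations. \textit{Review of Economics and Statistics} 78, 726--732.

Johansen, S. (1988) Statistical analysis of cointegration vectors. \textit{Journal of Economic Dynamics and Control} 12, 231--254.

Johansen, S. (1991) Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models. \textit{Econometrica} 59, 1551--1580.

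Johansen, S. (2002) A small sample correction for the test of cointegrating rank in the vector autoregressive model. \textit{Econometrica} 70, 1929--1961.

Litvak, A.E., A. Pajor, M. Rudelson \& N. Tomczak-Jaegermann (2005) Smallest singular value of random matrices and geometry of random polytopes. \textit{Advances in Mathematics} 195, 491--523.

Onatski, A. \& C. Wang (2018) Alternative asymptotics for cointegration tests in large VARs. \textit{Econometrica} 86, 1465--1478.

Onatski, A. \& C. Wang (2019) Extreme canonical correlations and high-dimensional cointegration analysis. \textit{Journal of Econometrics} 212, 307--322.

Ren, J., X. Han, Q. Yang \& Y. Chen (2026) Central limit theorem for linear spectral statistics of high-dimensional separable covariance matrices under general conditions. arXiv:2612.01336.

Rudelson, M. \& R. Vershynin (2015) Small ball probabilities for linear images of high-dimensional distributions. \textit{International Mathematics Research Notices} 2015, 9594--9617.

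Tikhomirov, K. (2018) Sample covariance matrices of heavy-tailed distributions. \textit{International Mathematics Research Notices} 2018, 6254--6289.

von Soosten, P. \& S. Warzel (2019) Random characteristics for Wigner matrices. \textit{Electronic Communications in Probability} 24.

Yang, Y. \& G. Pan (2015) Independence test for high dimensional data based on regularized canonical correlation coefficients. \textit{Annals of Statistics} 43, 467--500.

\end{hangparas}
\end{document}
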